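\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\symp}{\mathcal S_+}
\newcommand{\sm}{\setminus}\newcommand{\wh}{\widehat}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\err}{\operatorname{err}}
\newcommand{\mtx}[1]{\begin{bmatrix}#1\end{bmatrix}}

\title{Most Coupled Graphs Are\\ Symplectic Spectrally Arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

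\begin{abstract}
The inverse symplectic eigenvalue problem asks for the symplectic spectra of the positive definite matrices described by a labeled graph on $2p$ vertices. It has been solved for graphs of order four and for several structured families. We treat the typical graph. Almost every labeled graph allows, with the Strong Symplectic Spectral Property (SSSP), each symplectic spectrum whose multiplicities are at most $p-p^{0.9}$. Moreover, almost every labeled graph allows \emph{all} symplectic spectra with the SSSP if and only if it has at least $p(p-1)$ edges. The proportion of graphs that do so therefore tends to $\Phi(1/\sqrt2)=0.7602\ldots$, where $\Phi$ is the standard normal distribution function. The proof rests on a symplectic version of the nilpotent-Jacobian method and on a block-by-block construction whose outcome does not depend on the blocks used.
\end{abstract}

\noindent{\bf Keywords} symplectic eigenvalues, inverse problems, strong properties, spectrally arbitrary patterns, random graphs.

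\noindent{\bf AMS subject classification} 15A18, 15A29, 15B48, 05C50, 05C80.

\section{Introduction}

\subsection{Motivation}

A real positive definite matrix of order $2p$ has $p$ symplectic eigenvalues. They are the normal frequencies of the associated linear Hamiltonian system, and the graph of the matrix records which coordinates of that system interact. Gupta, Hogben, Shader, and Wong \cite{GHSW} posed the \emph{inverse symplectic eigenvalue problem} (ISEP-$G$): describe the symplectic spectra that a given graph allows. They also asked for the ordered multiplicity lists, for the maximum multiplicity, and for the graphs that allow all symplectic eigenvalues to be equal. All four questions are settled at once for a graph that is \emph{symplectic spectrally arbitrary}, meaning that it allows every multi-set of $p$ positive numbers. The examples of such graphs in \cite{GHSW}, among them complete graphs and suitably labeled complete bipartite graphs and triangular paths, come from explicit constructions.

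We ask what happens for a typical graph. The matrices with all symplectic eigenvalues equal to one form a manifold of dimension $p(p+1)$. Of these dimensions, $p$ come from diagonal scalings, which do not change the graph. So one may hope to prescribe $p^2$ zeros above the diagonal. A typical graph on $2p$ vertices prescribes $p^2-p/2$ zeros, give or take a fluctuation of order $p$. It therefore lies on the borderline, and an argument that wastes even one parameter per vertex cannot determine how often the hope is justified. We show that the count gives the right answer for almost all graphs.

\subsection{Summary of contributions}

We work with graphs on $\{1,\dots,2p\}$ in which $v$ is coupled with $v+p$. Every coupled graph in the sense of \cite{GHSW} has such a labeling. Call $G$ \emph{strongly arbitrary} if it allows every multi-set of $p$ positive numbers as the symplectic spectrum of a matrix with the SSSP.

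\begin{thm}\label{t:main}
Let $G$ be a uniformly random graph on $\{1,\dots,2p\}$. With probability tending to one as $p\to\infty$, both of the following hold.
\begin{enumerate}[$(a)$]
\item $G$ allows, with the SSSP, every symplectic spectrum in which no multiplicity exceeds $p-p^{0.9}$.
\item The following are equivalent:
\begin{enumerate}[$(i)$]
\item $G$ is strongly arbitrary;
\item $G$ allows a symplectic positive definite matrix with the SSSP;
\item $G$ has at least $p(p-1)$ edges.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
The proportion of graphs on $\{1,\dots,2p\}$ that are strongly arbitrary tends to $\Phi(1/\sqrt2)=0.7602\ldots$. In particular, for large $p$ more than $76\%$ of these graphs are symplectic spectrally arbitrary.
\end{cor}

The proof has three ingredients.
\begin{enumerate}
\renewcommand{\labelenumi}{$\circ$}
\item A single positive semidefinite matrix can certify that a graph is strongly arbitrary. Such certificates lie in irreducible algebraic families, and families on disjoint subgraphs can be joined when a certain linear map is onto (Section~\ref{s:nil}).
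\item There are certificates on about $2k$ vertices whose graphs exceed the edge count by only $O(\log k)$ (Section~\ref{s:blocks}). These are our building blocks.
\item A random graph can be taken apart into blocks in many ways, and all of them lead to the same irreducible family (Sections~\ref{s:random}--\ref{s:remove}). To attach a new block, we may therefore decompose the rest of the graph in a way suited to that block, so that the relevant linear map splits into small pieces.
\end{enumerate}

\subsection{Background and earlier work}

Let $\Omega=\mtx{O&I\\-I&O}$. A real matrix $S$ is \emph{symplectic} if $S^\top\Omega S=\Omega$. By Williamson's Theorem \cite{W}, each positive definite $N$ satisfies $S^\top NS=D\oplus D$ for some symplectic $S$ and diagonal $D$, and the diagonal of $D$ is the \emph{symplectic spectrum} of $N$. The matrix $N$ is itself symplectic exactly when $D=I$. We write $\symp(G)$ for the set of positive definite matrices whose nonzero off-diagonal positions are the edges of $G$.

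For symmetric $N$, the tangent space to the orbit $\{S^\top NS\}$ is
\[\cT_N=\{N\Omega\Xi-\Xi\Omega N:\ \Xi \text{ symmetric}\}.\]
Call $N$ \emph{transversal} if the entries at the non-edges of $G$ are linearly independent functionals on $\cT_N$. We use three results from \cite{GHSW}.
\begin{enumerate}[(F1)]
\item A matrix in $\symp(G)$ has the SSSP if and only if it is transversal.
\item (Supergraph Theorem.) A symplectic spectrum allowed with the SSSP is still allowed with the SSSP after edges are inserted.
\item Split the coupled pairs into two sets. If positive definite matrices on the two sets have the SSSP and share no symplectic eigenvalue, then their direct sum has the SSSP, and its symplectic spectrum is the union of theirs.
\end{enumerate}

The SSSP is modeled on the Strong Spectral Property \cite{SSP} of the standard inverse eigenvalue problem of a graph \cite{HLS}. In that setting, the minimum rank of a random graph was estimated to within a constant factor in \cite{HHMS}. An edge count similar to ours appears in the rigidity of random graphs in high dimension \cite{PP}.

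Several ideas below are borrowed. Certifying all spectra by one nilpotent matrix is the nilpotent-Jacobian method for sign patterns \cite{DJOD}; see also \cite{GS}, and \cite{FHLS} for a treatment through strong properties. Showing that a sequential construction is independent of the order, and then choosing a convenient order for each determinant, is the method of Lov\'asz, Saks, and Schrijver \cite{LSS} for orthogonal representations; see also \cite{GT}. Our blocks use a signing of the hypercube like the one in \cite{Huang}.

\subsection{Notation and terminology}

A \emph{mode} $v\in[p]=\{1,\dots,p\}$ consists of the vertices $v^+=v$ and $v^-=v+p$. The pair $v^+v^-$ is its \emph{loop}, and $v$ is \emph{looped} if the loop is an edge. For a set $A$ of modes, $\wh A$ is the set of their vertices, $G[A]$ is the subgraph induced by $\wh A$, and $N[A]$ is the principal submatrix on $\wh A$. Two modes are \emph{fully joined} if all four edges between them are present. The set $A$ is a \emph{clique} if $G[A]$ is complete.

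The \emph{surplus} of $A$, and the surplus between disjoint sets $A$ and $B$, are
\[\sigma(A)=|E(G[A])|-|A|(|A|-1),\qquad \sigma(A,B)=e(\wh A,\wh B)-2|A||B|,\]
where $e$ counts the edges between two vertex sets. Thus $\sigma(A\cup B)=\sigma(A)+\sigma(B)+\sigma(A,B)$. We abbreviate $\sigma(\{u\},A\sm\{u\})$ to $\sigma(u,A)$.

The \emph{$T$-type} of a mode $u\notin T$ is the pair of neighborhoods of $u^+$ and $u^-$ in $\wh T$. Complementing both neighborhoods turns a type $\tau$ into its \emph{mirror} $\bar\tau$. Two modes of types $\tau$ and $\bar\tau$ form a \emph{mirror pair}. (For $T=\emptyset$, any two modes do.) If $n_\tau$ modes of $Z\sm T$ have type $\tau$, put
\[\nu_T(Z)=(n_\tau-n_{\bar\tau})_\tau,\qquad \|Z\|_T=\sum_\tau|n_\tau-n_{\bar\tau}|.\]
Note that $\sigma(T,Z\sm T)$ is a linear function of $\nu_T(Z)$. We call it the \emph{weight} of that vector.

\section{A nilpotent method for symplectic spectra}\label{s:nil}

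\subsection{An edge bound and a sufficient condition}

\begin{prop}\label{p:count}
If $N\in\symp(G)$ has the SSSP and symplectic multiplicities $m_1,\dots,m_q$, then $|E(G)|\ge\sum m_i(m_i-1)$.
\end{prop}
\begin{proof}
The stabilizer of the Williamson form is a product of unitary groups $U(m_i)$, so $\cT_N$ has codimension $\sum m_i^2$ in the symmetric matrices. By (F1), the members of $\cT_N$ that vanish at all non-edges form a space of dimension $2p+|E(G)|-\sum m_i^2$. This space contains the $p$-dimensional space of matrices $NF+FN$, where $F=D\oplus(-D)$ is diagonal. Now use $p=\sum m_i$.
\end{proof}

For a set $A$ of $a$ modes, let $\cN(A)$ be the symplectic congruence orbit of $I_a\oplus O_a$. It consists of the positive semidefinite matrices of rank $a$ with $N\Omega N=O$. A computation at $I_a\oplus O_a$ shows that for $N\in\cN(A)$,
\begin{equation}\label{e:tangent}
\cT_N=\{X=X^\top:\ X\Omega N+N\Omega X=O\},\qquad \dim\cT_N=a(a+1).
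\end{equation}
Let $\cZ(A)$ be the real algebraic set of symmetric matrices on $\wh A$ that satisfy $N\Omega N=O$ and vanish at the non-edges of $G[A]$. A point of $\cZ(A)$ is \emph{regular} if it lies in $\cN(A)$ and is transversal.

\begin{thm}[Nilpotent Method]\label{t:nil}
If $\cZ(A)$ has a regular point that is nonzero at every edge, then $G[A]$ is strongly arbitrary.
\end{thm}
\begin{proof}
Let $N=S_0^\top(I\oplus O)S_0$ be such a point. Consider $(S,B)\mapsto S^\top BS$, where $S$ is symplectic and $B$ is symmetric and vanishes at the non-edges. This map is a submersion at $(I,N)$. Hence every symmetric matrix near $N$ is symplectically congruent to some $B$ near $N$. Such a $B$ has graph $G[A]$, and it is transversal because being a submersion is an open condition. Given a positive diagonal $D$, apply this to $S_0^\top(I\oplus\theta^2D^2)S_0$ for small $\theta>0$. That matrix has Williamson form $\theta D\oplus\theta D$, so $B/\theta$ is as required.
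\end{proof}

\subsection{Components and joins}

By \eqref{e:tangent}, near a regular point $\cZ(A)$ is a manifold whose tangent space is cut out by the differentials of the defining equations. So a regular point is nonsingular. It lies on exactly one irreducible component of $\cZ(A)$, and the nearby regular points are Zariski dense in that component (see \cite[Section 3.3]{BCR}).

By a \emph{component of $A$} we always mean an irreducible component of $\cZ(A)$ that contains a regular point. An analytic image of a connected manifold is irreducible. So if such an image lies in $\cZ(A)$ and contains a regular point, it lies in the component of that point. In particular, components are closed under scaling and contain $O$.

Let $N_1,N_2$ be symmetric matrices on disjoint sets $A_1,A_2$ of modes. The off-diagonal blocks of $\cT_{N_1\oplus N_2}$ are the matrices $N_1\Omega\Xi-\Xi\Omega N_2$ with $\Xi$ arbitrary. Call $N_1$ and $N_2$ \emph{compatible} if these blocks take all possible values at the non-edges between $\wh A_1$ and $\wh A_2$. This is a Zariski open condition. Two sets of matrices are compatible if some pair of their members is.

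\begin{lem}\label{l:rules}
Let $\cW$ be a component of $T$. All direct sums below are over disjoint sets of modes.
\begin{enumerate}[$(a)$]
\item Let $N$ be a symmetric matrix on modes outside $T$. If, for each $y\in\wh T$, the rows of $N$ indexed by non-neighbors of $y$ are independent, then $N$ is compatible with $\cW$.
\item If several sets are each compatible with $\cW$, then so is their direct sum.
\item If a component $\cV$ of $A$ is compatible with $\cW$, then exactly one component of $A\cup T$ contains $\cV\oplus\cW$. We denote it by $\cV*\cW$.
\item If three components are pairwise compatible, then $(\cV_1*\cV_2)*\cV_3$ is defined and does not depend on their order.
\end{enumerate}
\end{lem}
\begin{proof}
For $(a)$, use $O\in\cW$. The columns of $N\Omega\Xi$ range independently over the column space of $N$. For $(b)$, the linear map splits over the summands, and finitely many nonempty Zariski open subsets of $\cW$ have a common point. In $(c)$ and $(d)$, the direct sum of the components is irreducible. It contains a sum of pairwise compatible regular points, and such a sum is regular. So the direct sum lies in exactly one component.
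\end{proof}

Whenever we assert an identity involving $\cV*\cW$, compatibility is part of the assertion.

\section{Building blocks}\label{s:blocks}

\subsection{Pairs and cliques}

For a symmetric orthogonal matrix $Z$ indexed by $A$, let $N_Z=(I+Z)\oplus(I-Z)$, with the first summand on the vertices $v^+$. Then $N_Z\in\cN(A)$. For $Z=\pm\mtx{0&1\\1&0}$ we call $N_Z$ a \emph{pair matrix}. A clique $A$ has just one component, the Zariski closure $\cK(A)$ of $\cN(A)$.

\begin{lem}\label{l:half}
Each of the following is compatible with every component of $T$:
\begin{enumerate}[$(a)$]
\item a pair matrix on $\{u,v\}$, if each vertex of $\wh T$ has a neighbor in $\{u^+,v^+\}$ and a neighbor in $\{u^-,v^-\}$, as happens for a mirror pair;
\item $\cK(A)$, if each vertex of $\wh T$ is adjacent to at least half of $\wh A$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{l:rules}$(a)$, from which $(a)$ is immediate. For $(b)$, consider a set of at most $|A|$ vertices. Match each mode that it contains entirely with a mode that it misses. Put a pair matrix on each matched pair and the all ones matrix on each other mode. The principal submatrix on the given set is then the identity. Hence any $|A|$ rows of a generic member of $\cK(A)$ are independent.
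\end{proof}

A matrix $N$ is \emph{mixing} if $N^2=2N$, its diagonal entries equal one, and its graph is connected. A component is mixing if it contains such a matrix.

\begin{lem}\label{l:rotate}
Let $Z$ be a symmetric orthogonal matrix with connected graph, and let $Y$ be a nonempty proper subset of the modes that contains every $v$ with $z_{vv}\ne0$. Rotating the plane of each mode of $Y$ through $\pi/4$ turns $N_Z$ into a mixing matrix.
\end{lem}
\begin{proof}
The rotation is orthogonal and symplectic. Afterwards, the $(u,v)$ block of $N_Z-I$ is $z_{uv}$ times a reflection. This reflection is diagonal, nowhere zero, or antidiagonal according as none, one, or both of $u,v$ lie in $Y$. So the diagonal is as claimed. Each nonzero block contains a perfect matching and at least one block is nowhere zero, so the graph is connected.
\end{proof}

\subsection{Cones}

A \emph{cone} is a disjoint union $U=X\cup Y$ in which the \emph{base} $Y$ is a clique containing a set $Y_0$ of at least $4|X|$ modes fully joined to the \emph{apex} $X$. The graph on $X$ is arbitrary.

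\begin{lem}\label{l:cone}
A cone $U$ has a component $\cM(U)$ that contains every $N\in\cN(U)\cap\cZ(U)$ with $N[X]$ positive definite. Furthermore:
\begin{enumerate}[$(a)$]
\item Such an $N$ is regular if its $\wh Y_0\times\wh X$ block has full column rank.
\item No entry at an edge from $\wh X$ to $\wh U\sm\wh Y_0$ vanishes identically on $\cM(U)$.
\item If $|U|\ge5$, then $\cM(U)$ is mixing.
\item Let $U_1$, $U_2$, and their disjoint union be cones with apexes $X_1$, $X_2$, and $X_1\cup X_2$. If every non-edge between $U_1$ and $U_2$ meets $\wh X_1$, then $\cM(U_1)*\cM(U_2)=\cM(U_1\cup U_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $N=\mtx{C&W^\top\\W&WC^{-1}W^\top+N'}$ with $C=N[X]$ positive definite. Then $N\in\cN(U)$ if and only if $W^\top\Omega W=-C\Omega C$ and $N'$ is a positive semidefinite matrix whose range is Lagrangian in the symplectic complement of the range of $W$. So $N\mapsto(C,W)$ is a fiber bundle with connected fibers.

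Split $W$ into the rows $W_0$ from $\wh Y_0$ and the remaining rows $W_1$. On matrices of full column rank, $W_0\mapsto W_0^\top\Omega W_0$ is a submersion onto the skew-symmetric matrices. By Witt's theorem its fibers are orbits of the symplectic group, so they are connected. Hence, where $W_0$ has full rank, $N\mapsto(C,W_1)$ is a submersion with connected fibers onto the set of all pairs with $C$ positive definite. All non-edges are positions of $(C,W_1)$. So the points of $\cZ(U)$ in this region are regular and form a connected manifold. Let $\cM(U)$ be its component. This proves $(a)$ and $(b)$.

For arbitrary $W_0$, the bound $|Y_0|\ge4|X|$ gives a matrix $W'$ of the same size whose independent columns are $\Omega$-orthogonal to one another and to the columns of $W_0$. Replacing $W_0$ by $W_0+\theta W'$ shows that $N$ is a limit of the points just considered.

For $(c)$ we may assume $X\ne\emptyset$, since a clique of at least five modes is a cone over any one of them. Let $F$ be a $Y\times X$ matrix with orthonormal columns and support $Y_0\times X$. Choose it together with a nowhere zero unit vector $f$ orthogonal to its columns. Apply Lemma~\ref{l:rotate} to $Y$ and $Z=\mtx{O&F^\top\\F&I-FF^\top-2ff^\top}$.

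In $(d)$, compatibility follows from Lemma~\ref{l:rules}$(a)$. The join contains a regular point that is positive definite on $X_1\cup X_2$, so it equals $\cM(U_1\cup U_2)$.
\end{proof}

Note that $\cM(U)$ does not change if $U$ is viewed as a cone with a larger apex.

\subsection{Cubes}

Let $k=2^d$ with $d\ge2$. Identify $k$ modes with the vertices of the $d$-cube and choose one as the \emph{root}. Call the cube edges in the first direction \emph{rungs}. Let $B$ consist of these modes and a set $F$ of one, two, or three \emph{extra} modes.

\begin{lem}\label{l:cube}
Prescribe which modes of $B$ are looped, with the root and the extra modes among them. There is a graph on $\wh B$ with these loops such that $F$ is a clique, $\sigma(B)=O(d)$, and $B$ has a mixing component $\cW(B)$ that contains $\{\Pi\}\oplus\cK(F)$. Here $\Pi$ is a direct sum of pair matrices on the rungs.
\end{lem}
\begin{proof}
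Let $\Gamma_1,\dots,\Gamma_d$ be anticommuting symmetric signed permutation matrices, with $\Gamma_i$ supported on the cube edges in direction $i$. For example, give the edge in direction $i$ at $x\in\{0,1\}^d$ the sign $(-1)^{x_1+\dots+x_{i-1}}$. For a unit vector $\theta$, the matrix $Z_\theta=\sum\theta_i\Gamma_i$ is orthogonal. Let $F'$ be $F$ together with the root, and consider the connected analytic family
\begin{equation}\label{e:family}
S^\top(N_{Z_\theta}\oplus N')S,\qquad N'\in\cN(F),\quad S\text{ symplectic and acting only on }\wh{F'}.
\end{equation}
Let $\mathcal P$ consist of the diagonal, the positions $u^+v^+$ and $u^-v^-$ for cube edges $uv$, all positions within $\wh{F'}$, and all positions between $F'$ and the cube neighbors of the root. The family is supported on $\mathcal P$.

Fix a member $N=N_Z\oplus N'$, where $Z=Z_\theta$ and $\theta$ is nowhere zero. Taking $\Xi=e_xe_x^\top$ shows that the entries at the loops of the cube are independent on $\cT_N$. Extend the set of absent loops to a maximal independent set of positions, using only non-loops outside $\mathcal P$. Declare these positions to be the non-edges. Then $N$ is regular, and its component $\cW(B)$ contains \eqref{e:family}.

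Counting non-edges gives $\sigma(B)=n-|B|$, where $n$ is the dimension of the space of tangent vectors that vanish at them. Diagonal scalings show $n\ge|B|$. By maximality, these tangent vectors are supported on $\mathcal P$ and the loops. After imposing $k+O(d)$ linear conditions, we may assume that such a vector is supported on the cube and has the form
\[\mtx{D+A_1&L\\L&D+A_2},\]
with $D,L$ diagonal and $A_1,A_2$ supported on cube edges. By \eqref{e:tangent}, $LZ=ZL$ and $(D+A_1)(I-Z)+(I+Z)(D+A_2)=O$. Since the cube is bipartite, the second equation splits into
\[A_1+A_2=DZ-ZD,\qquad 2D=A_1Z-ZA_2.\]
In the first of these, one side is symmetric and the other is skew-symmetric. So $A_2=-A_1$, the matrices $D$ and $L$ are scalar, and $A_1Z+ZA_1$ is diagonal. Let $\alpha_1,\dots,\alpha_4$ be the ratios of the entries of $A_1$ to those of $Z$ around a square of the cube. Then $\alpha_1+\alpha_2=\alpha_3+\alpha_4$ and $\alpha_2+\alpha_3=\alpha_4+\alpha_1$, so $\alpha_1=\alpha_3$. The ratio thus depends only on the direction of the edge, and $n\le k+O(d)$.

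Taking $\theta=e_1$ and $S=I$ gives $\{\Pi\}\oplus\cK(F)\subseteq\cW(B)$. Finally, conjugate $Z\oplus I_{|F|}$ by a nowhere zero orthogonal matrix on $F'$ and apply Lemma~\ref{l:rotate} with $Y=F'$. The result is a mixing member of \eqref{e:family}.
\end{proof}

An induced copy in $G$ of one of these graphs, with its component $\cW(B)$, is a \emph{cube block}.

\subsection{Corrections}

Mirror pairs do not change $\nu_T$. The next lemma shows that small cliques can change it in any way consistent with the surplus.

\begin{lem}\label{l:correct}
Let $\cW$ be a mixing component of $T$. There is a collection of multi-sets of at most three $T$-types, called \emph{corrections}, with the following properties.
\begin{enumerate}[$(a)$]
\item If the types of a clique $F$ form a correction, then $\cK(F)$ is compatible with $\cW$ and $\sigma(T,F)\in\{0,1\}$.
\item If $\nu_T(Z)$ has nonnegative weight, then it is the sum of the vectors $\nu_T$ of $O(\|Z\|_T)$ corrections. The implied constant depends only on $|T|$.
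\end{enumerate}
\end{lem}
\begin{proof}
For a type $\tau$ and $y\in\wh T$, let $g(\tau)_y$ be the number of neighbors of $y$ in a mode of that type, minus one. Then $g(\bar\tau)=-g(\tau)$, so $g$ is a homomorphism from the lattice of vectors $\nu_T$ to $\mathbb Z^{\wh T}$. The weight is the sum of the coordinates of $g$. Let $N\in\cW$ be mixing. It has rank $|T|$. Call $I\subseteq\wh T$ a \emph{basis} if it indexes a basis of the rows of $N$. The corrections are:
\begin{enumerate}[(1)]
\item at most three types whose vectors $g$ sum to zero;
\item one type whose two non-neighborhoods are bases $I,I'$, so that $g=\mathbf 1-\chi_I-\chi_{I'}$;
\item one fixed type $\tau_0$ for which $g(\tau_0)$ is a standard unit vector.
\end{enumerate}
Part $(a)$ follows from Lemma~\ref{l:half}$(b)$ for kinds (1) and (3), and from Lemma~\ref{l:rules}$(a)$, applied to $N$, for kind (2).

The corrections of kind (1) are closed under mirroring, so their sums form a group. Modulo this group, a type depends only on its vector $g$, and does so additively on disjoint supports. Hence the group is the kernel of $g$.

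The matrix $P=N/2$ is an orthogonal projection. By the Cauchy--Binet formula, the numbers $\det P[I]$ form a positive probability distribution on the bases, and the mean of $\chi_I$ is the diagonal $\frac12\mathbf 1$ of $P$. So the integer vectors in (2) satisfy a linear relation with all coefficients positive, and their sums also form a group. This group contains every difference $\chi_I-\chi_{I'}$. The matroid of the rows of $P$ is connected, since otherwise $P$ would be a direct sum. Thus any two elements $x,y$ lie in a common circuit, and $e_x-e_y$ is such a difference.

It follows that every lattice vector of weight zero is a sum of corrections of kinds (1) and (2). Apply this to each single type minus the appropriate multiple of $\tau_0$, and add over the types left in $Z$ after mirror pairs are discarded. Only finitely many matroids occur for given $|T|$, so the constant is uniform.
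\end{proof}

\section{The random graph}\label{s:random}

Fix $0<\epsilon<1/3$. The letters $c,C$ now denote positive absolute constants. Choose a small absolute constant $\gamma$, then a much smaller absolute constant $\delta$, and put $s=\lceil20/\delta\rceil$. Next choose $k=2^d$ large in terms of $\epsilon$ and $\delta$, and put
\[t=100k,\qquad \eta=16^{-3t},\qquad \Lambda=16^{3k},\qquad \beta=16^{-7k}.\]
Then choose $M$ large in terms of $k$. Constants implied by $O_k$ do not depend on $M$. Finally let $p\to\infty$ and write $\ell=\log p$.

Define $m_0<\dots<m_J=p$ from the top down by $m_j=m_{j+1}-\lceil m_{j+1}^{.6}\ell^{.4}\rceil$, stopping when $M\ell\le m_0\le2M\ell$. Put $P_j=[m_j]$ and $I_j=P_{j+1}\sm P_j$, and divide $I_j$ into halves $I_j'$ and $I_j''$. When $j$ is fixed, write
\[m=m_j,\quad w=|I_j|,\quad \sz a=(m/\ell)^a\ell,\quad r=r_j=\sz{.57},\quad \Delta=\sz{.59}.\]
Thus $\sz{.5}=\sqrt{m\ell}$ and $w$ is close to $\sz{.6}$. These quantities change by a factor close to one from $j$ to $j+1$. Since $m/\ell\ge M$, a term $O_k(\sz a)$ is much smaller than $\sz b$ for the exponents $a<b$ used below.

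Let $m_*$ be the least $m_j$ that is at least $p^{1/k}$. Call $j$ \emph{early} if $m_j<m_*$ and \emph{late} otherwise. For late $j$ and $u\notin P_j$, put $\xi(u)=\sigma(u,P_j)/\sqrt m$ and call $z(u)=\lfloor\xi(u)\rfloor$ the \emph{level} of $u$. We extend $\xi$ additively to sets. For early $j$, all levels are $0$.

The \emph{core} is $K=P_0$. Partition it into a \emph{hub} $H$ of size $\lceil\eta\ell/200\rceil$ and sets $Q_1,\dots,Q_h$ with sizes between $\ell/200$ and $\ell/100$. The \emph{planted graph} has independent edges, with the following probabilities. Each $H\cup Q_i$ is a clique. Any other edge whose larger mode is $v\le m_*$ has probability $\frac12+0.05\sqrt{\ell/\max(v,m_0)}$. All remaining edges have probability $\frac12$. In the \emph{doubly planted graph}, the last $m_*$ modes, read in reverse order, carry a second copy of these probabilities.

The next two lemmas are proved in Appendix~\ref{appendix}.

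\begin{lem}\label{l:plant}
Suppose a property is invariant under permutations of the modes and holds with probability $1-o(1)$ for the planted or the doubly planted graph. Then it holds with probability $1-o(1)$ for the uniformly random graph.
\end{lem}

For $S\subseteq K$, a mode of $K$ is \emph{poor} if, for some $i$, one of its vertices has fewer than $|S\cap Q_i|-|H|/(8h)$ neighbors in $\wh{S\cap Q_i}$. A mode $u$ \emph{$a$-splits} $Z$ if each $\{u\}$-type occurs $|Z|/16\pm\sz a$ times in $Z$. In that case $|\sigma(u,Z)|\le C\sz a$.

\begin{lem}\label{l:typical}
With probability $1-o(1)$, the planted graph has the following properties for every $j$ for which they make sense and every set $T$ of at most $t$ non-hub modes.
\begin{enumerate}[\rm(G1)]
\item Each $T$-type occurs $16^{-|T|}m+O_k(\sz{.5})$ times in $P_j$.
\item Let $a\in\{.4,.58\}$ and $|Z|\le3kw$, with $Z\cap P_j=\emptyset$ unless $j=0$. All but $O_k(\sz{1.2-2a})$ non-hub modes $a$-split $Z$. If $Z\subseteq K$, there are at most $\sqrt\ell$ exceptions.
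\item If $|Z|\ge C\ell$, then for all but $C\ell$ non-hub modes $u$, each $\{u\}$-type occurs at least $|Z|/32$ times in $Z$.
\item If $u\notin P_j$, then $|\sigma(u,P_j)|\le4\sz{.5}$. For early $j$, we have $\sigma(u,P_j)\ge0.1\sz{.5}$ on $I_j$, and also on $K$ when $j=0$, and we have $\sigma(u,P_j)\ge-3\sz{.5}/\sqrt k$ on $I_{j+1}$. For late $j$, $|\sigma(P_j)-\sigma([m_*])|\le m\ell$.
\item For late $j$ and each integer $z\ge0$, at most $Cwe^{-z^2/2}+\ell^2$ modes of $I_{j+1}$ have $|\xi|\ge z$.
\item Let $T\cap P_j=\emptyset$. Each half of $I_j$ contains at least $c16^{-|T|}we^{-z^2}$ looped modes of each $T$-type and level $z$. Here $z=0$ for early $j$, and $e^{z^2}\le\sqrt w$ for late $j$.
\item Let $j$ be late, $T\cap P_j=\emptyset$, $P_j\subseteq A$, and $|A\sm P_{j+2}|\le r_{j+1}$. However one assigns at most $\delta\sqrt m$ integers to each $T$-type, at most $\gamma w$ modes $u\in I_j\sm T$ have $\sigma(u,A)$ among the integers assigned to their type.
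\item For each $S\subseteq K$ there are at most $\sqrt\ell$ poor modes. Between any two disjoint subsets of $K$ of size at least $\sqrt\ell$ there is a fully joined pair.
\item All but $O_k(1)$ of the $Q_i$ are disjoint from $T$ and have this property: for each $v\in K\sm(H\cup Q_i\cup T)$, every $(T\cup\{v\})$-type makes up a fraction $16^{-|T|-1}\pm\eta$ of $Q_i$.
\end{enumerate}
\end{lem}

From here through Proposition~\ref{p:initial}, $G$ is a fixed outcome of the planted graph with these properties.

\begin{lem}\label{l:embed}
Take at most $t$ sets of non-hub modes, possibly with repetitions, each of size at least $\sz{.05}$. They have a set $B$ of distinct representatives with any prescribed edges between different representatives. Given $O_k(1)$ sets $Z$ as in {\rm(G2)}, we can also make each $B$-type occur $16^{-|B|}|Z|+O_k(\sz{.58})$ times in each $Z$.
\end{lem}
\begin{proof}
Choose the representatives in turn. Each should leave at least a $1/32$ fraction of the candidates for every later position. Each should also $.58$-split all the parts into which the earlier choices have divided the sets $Z$. By (G2) and (G3), this excludes $O_k(\sz{.04})$ modes, while there are at least $32^{-t}\sz{.05}$ candidates.
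\end{proof}

\section{Components near the core}\label{s:core}

Throughout this section $j=0$.

\subsection{Subsets of the core}

\begin{lem}\label{l:extract}
One can assign a component $\cV(S)$ to each $S\subseteq K$ containing at least half of $H$ so that the following holds. Let $B\subseteq S$ be a clique of at most $2t$ modes, with at least as many hub modes as poor modes, such that $S\sm B$ contains at least half of $H$. Then $\cV(S)=\cV(S\sm B)*\cK(B)$.
\end{lem}
\begin{proof}
A \emph{standard partition} of $S$ has as parts the cliques $L_i=(S\cap Q_i)\cup H_i$, where each $H_i\subseteq H$ has at least $|H|/(4h)$ modes. A vertex of a mode that is not poor is adjacent to at least half of every $\wh L_i$. Split another part $L_{i'}$ into its poor modes together with equally many hub modes, and the rest. The components of both pieces are compatible with $\cK(L_i)$ by Lemma~\ref{l:half}$(b)$, applied once in each direction. So $\bigoplus\cK(L_i)$ contains a regular point. Let $\cV(S)$ be its component.

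If two standard partitions differ by moving one hub mode, then making that mode a separate summand gives a regular point common to both sums. Such moves connect all standard partitions, so $\cV(S)$ is well defined.

Now take a standard partition of $S\sm B$. Split $B$ into pairs of a poor mode and a hub mode, and single modes that are not poor. As above, the sum of the components of all these cliques contains a regular point. This point lies in $\cV(S\sm B)\oplus\cK(B)$, and also in the sum belonging to a standard partition of $S$.
\end{proof}

\begin{lem}\label{l:pass}
Let $S\subseteq K$, with $|K\sm S|\le3kw$ and $|H\sm S|\le3\sqrt\ell$. Let $T$ be disjoint from $S$, with $|T|\le t$. If $T$ contains a hub mode or $\sigma(T,S)\ge0$, then every mixing component $\cW$ of $T$ is compatible with $\cV(S)$.
\end{lem}
\begin{proof}
Deleting edges between $T$ and $S$ only makes compatibility harder. Keep each edge from $T\cap H$ to $K\sm T$ independently with probability $\frac12+(m/\ell)^{-.3}$. A hub mode of $T$ then has surplus about $4\sz{.7}$ to $S$, while any other mode of $T$ has surplus $O_k(w)$ by (G1). So there is an outcome in which $\sigma(T,S)\ge0$, each $T$-type occurs $16^{-|T|}m+O_k(\sz{.7})$ times in $S$, and (G9) holds for $T$ with $2\eta$ in place of $\eta$.

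We now remove cliques from $S$ by Lemma~\ref{l:extract}, always choosing cliques whose components are compatible with $\cW$. By Lemma~\ref{l:rules}$(b)$, it suffices to end with one more such clique.

First remove $O_k(\sz{.7})$ corrections so that $\nu_T(S)=0$. Lemmas~\ref{l:correct} and~\ref{l:embed} let us do this with non-hub modes that are not poor. Then choose $Q=Q_i$ as in (G9) from which at most $\eta|Q|$ modes are missing. Put $Z=S\sm(H\cup Q)$, so that
\[\|Z\|_T=\|S\cap(H\cup Q)\|_T\le C16^t\eta|Q|.\]

While some type $\tau$ occurs at least $2\sqrt\ell$ times in $Z$, use (G8) to remove a fully joined mirror pair of modes that are not poor. Take the mode of type $\tau$ from $Z$. Take its mirror from $Z$ if $\bar\tau$ occurs there at least $2\sqrt\ell$ times, and from $Q$ otherwise. This leaves $O_k(\sqrt\ell)$ modes $v$ in $Z$. Remove each of them together with a hub mode and mirrors of both. Take these mirrors from $Q$, fully joined to $v$ and not poor.

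Altogether $Q$ loses at most $C16^t\eta|Q|$ modes, so by (G9) the required modes are always available. Only $O_k(\sqrt\ell)$ hub modes are used. What remains is a clique inside $H\cup Q$ that is a union of mirror pairs. Lemma~\ref{l:half}$(b)$ applies to it and to all the cliques removed after the corrections.
\end{proof}

\subsection{Final states}

\begin{defn}\label{d:final}
Let $n_0=\lceil2\sqrt\ell\rceil$. Write $S=A\cap K$ and $R=A\sm K$. The set $A$ is a \emph{final state} if
\[|A\sm P_1|\le r_0,\qquad |K\sm S|+k|R|\le2kw,\qquad |H\sm S|+\min(|R|,n_0)\le n_0.\]
It is \emph{terminal} if also $|R|\le3k$. A \emph{cone block} is a cone $B$ of $k$ modes whose apex is one mode of $R$ and whose base lies in $S$. We put $\cW(B)=\cM(B)$. The blocks \emph{removable} from $A$ are the cube blocks $B\subseteq R$ with $\sigma(B,A\sm B)\ge1$, and the cone blocks $B$ with $\sigma(B,A\sm B)\ge\ell$ for which $A\sm B$ is a final state.
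\end{defn}

\begin{lem}\label{l:terminal}
One can assign a component $\cV(A)$ to each terminal state so that $\cV(A)=\cV(A\sm B)*\cW(B)$ for every removable $B$. No entry at an edge of $G[A]$ vanishes identically on $\cV(A)$.
\end{lem}
\begin{proof}
An \emph{anchor} is a clique $Y\subseteq S$ of at most $40k$ modes that contains a hub mode and at least $13k$ modes fully joined to $R$. By (G1) and Lemma~\ref{l:embed}, we can prescribe the types of the non-hub modes of an anchor with respect to any $t$ non-hub modes. By Lemmas~\ref{l:cone}$(c)$ and~\ref{l:pass}, we may define
\[\cV(A)=\cV(S\sm Y)*\cM(R\cup Y).\]

\emph{The anchor does not matter.} Given two anchors, there is a third that is disjoint from and fully joined to both. So consider disjoint anchors $Y,Y'$ whose union is a clique, and put $S'=S\sm(Y\cup Y')$. We first claim that $\cV(S\sm Y)=\cV(S')*\cK(Y')$. Let $H'$ consist of $|Y'|$ hub modes of $S'$. By Lemmas~\ref{l:extract} and~\ref{l:pass}, the components $\cV(S'\sm H')$, $\cK(H')$, and $\cK(Y')$ are pairwise compatible. Joining them in two orders and using Lemma~\ref{l:extract} proves the claim.

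Now $\cV(S')$, $\cK(Y')$, and $\cM(R\cup Y)$ are pairwise compatible, and Lemma~\ref{l:cone}$(d)$ gives
\[\cV(S\sm Y)*\cM(R\cup Y)=\cV(S')*\cM(R\cup Y\cup Y').\]
The right side is symmetric in $Y$ and $Y'$.

\emph{Cone blocks.} Let $B$ have base $Y_B$, and put $R'=R\sm B$. Choose an anchor $Y$ of $A\sm B$ consisting of one hub mode and $13k$ modes fully joined to $R\cup Y_B$. View the hub mode as part of the apex. Then Lemma~\ref{l:cone}$(d)$ gives $\cM(R'\cup Y)*\cW(B)=\cM(R\cup Y\cup Y_B)$. Both factors are compatible with $\cV(S\sm(Y\cup Y_B))$ by Lemma~\ref{l:pass}, since the surplus of $B$ to that set is at least $\ell-O_k(1)$. As $Y\cup Y_B$ is an anchor of $A$, Lemma~\ref{l:rules}$(d)$ gives the identity.

\emph{Cube blocks.} Here only one unit of surplus is available. Choose a regular $N\in\cW(B)$ with connected graph and positive diagonal. Put $\Sigma=I\oplus(-I)$, and place $N_2=\Sigma N\Sigma$ on a copy $Y_2$ of $B$. By \eqref{e:tangent}, the off-diagonal blocks of $\cT_{N_2\oplus N}$ form the $2|B|^2$-dimensional space of solutions of $N_2\Omega X+X\Omega N=O$.

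A matrix supported on the support of $\Omega$ has the form $X=\Sigma D\Omega$ with $D$ diagonal. It is a solution exactly when $DN=ND'$, where $D'$ arises from $D$ by exchanging the two entries of each mode. The diagonal of $N$ forces $D'=D$, and connectivity then forces $D$ to be scalar. So there are $2|B|^2-1$ independent positions outside the support of $\Omega$. We prescribe these as the non-edges between $Y_2$ and $B$. Then $\sigma(B,Y_2)=1$, the matrices $N_2$ and $N$ are compatible, and the solution $\Sigma\Omega$ vanishes at the non-edges.

Again put $R'=R\sm B$. Choose an anchor $Y=Y_1\cup Y_2\cup Y_3$ as follows. The set $Y_1$ consists of a hub mode and $13k$ modes fully joined to $R$. The set $Y_2$ has the $B$-types just prescribed. The set $Y_3$ consists of one $B$-mirror for each mode of $R'\cup Y_1$, and is fully joined to $R'$. Then $\sigma(B,R'\cup Y)=1$, so $\sigma(B,S\sm Y)\ge0$. By Lemmas~\ref{l:pass} and~\ref{l:rules}$(d)$, it remains to prove
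\begin{equation}\label{e:absorb}
\cM(R'\cup Y)*\cW(B)=\cM(R\cup Y).
\end{equation}
Let $N_1$ be the sum of pair matrices on the mirror pairs in $R'\cup Y_1\cup Y_3$. By Lemma~\ref{l:cone}$(a)$, $N_1\oplus N_2$ is a regular point of $\cM(R'\cup Y)$. The matrix $N_1$ is compatible with $O\in\cW(B)$, so after scaling $N$ and $N_2$ down it is compatible with $N$. Hence $N_1\oplus N_2\oplus N$ is regular.

Take a curve of regular points through it, with parameter $\theta$, whose tangent is $\Sigma\Omega$ between $Y_2$ and $B$ and zero elsewhere. Along this curve, the block with rows from the mirrors of $R'$ and from $Y_2$, and with columns from $R'$ and $B$, is
\[\mtx{F&O\\O&\theta\Sigma\Omega}+O(\theta^2)\]
with $F$ invertible. This block is invertible for small $\theta\ne0$. The columns indexed by $\wh R$ are then independent, so the matrix is positive definite on $R$. It lies in $\cM(R\cup Y)$, which proves \eqref{e:absorb}.

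\emph{Edges.} For an edge that meets $\wh R$, use Lemma~\ref{l:cone}$(b)$. If the other end lies in $S$, choose an anchor that contains its mode in addition to the $13k$ fully joined modes. For loops and edges within two modes $u,v\in S$, choose an anchor that avoids them. Extend $u$ and $v$ by four further hub modes each to disjoint cliques $B_u,B_v$. By Lemmas~\ref{l:extract} and~\ref{l:rules}$(d)$, $\cV(A)$ contains $O\oplus(\cK(B_u)*\cK(B_v))$. Now apply Lemma~\ref{l:cone}$(d)$ and $(b)$ with apex $\{u,v\}$.
\end{proof}

Two disjoint removable blocks \emph{commute} if their components are compatible and each is still removable after the other has been removed.

\begin{lem}\label{l:finalcommute}
A final state that is not terminal has a removable block, and any two removable blocks commute with a common third one.
\end{lem}
\begin{proof}
Let $T$ be the union of the two blocks, or $T=\emptyset$ for the first assertion. We build a cone block $B'$ disjoint from $T$, with apex $v\in R\sm T$.

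If $|R|\le n_0$, choose any such $v$ and include one hub mode in $B'$. Otherwise include no hub mode, and choose $v$ with $|\sigma(v,R)|$ and $|\sigma(v,K\sm S)|$ at most $\sz{.45}$. This is possible by (G2), because the first condition is automatic when $|R|\le\sz{.45}/2$. Then $\sigma(v,A)\ge-5\sz{.5}$ by (G4).

Complete $B'$ with non-hub modes of $S$ that $.4$-split $R$ and $K\sm S$, are fully joined to $v$ and to one another, and make $B'$ a union of $(T\sm H)$-mirror pairs. They exist by (G1), (G2), and Lemma~\ref{l:embed}. Each has surplus at least $0.09\sz{.5}$ to $A$. A hub mode has surplus at least $m$ to $A$, and every other mode has surplus $O_k(w)$. So in both cases $\sigma(B',A\sm B')\ge\sz{.5}$.

Let $B$ be one of the given blocks. Removing $B'$ from $A$ or from $A\sm B$ preserves the inequalities of Definition~\ref{d:final}, so $B'$ is removable from both. If $B$ has no hub mode, then $\sigma(B,B')=0$. If it has one, its surplus stays above $m/2$. So $B$ is removable from $A\sm B'$. Finally, $\cW(B')$ contains the sum of the pair matrices on its mirror pairs. Every pair contains a core mode, which is fully joined to the hub, so Lemma~\ref{l:half}$(a)$ gives compatibility.
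\end{proof}

\section{Removing blocks}\label{s:remove}

Far from the core, blocks are removed in rounds. In round $j$ we remove almost all modes above $P_{j+1}$ and borrow a small part of $I_j$. In late rounds, each block must use up a prescribed amount of surplus.

\subsection{States}

Fix $\rho\in[\epsilon/2,2/\epsilon]$ and put
\[\err(A)=\sigma(A)-\sigma([m_*])-\rho(|A|-m_*).\]
For $0\le j\le J-2$, write $R=A\sm P_{j+1}$ and
\[\Psi(A)=|I_j'\sm A|+\Lambda\sum_{u\in I_j''\sm A}e^{z(u)^2}+\sum_{i=1}^{|R|}a_i,\qquad
a_i=\begin{cases}\gamma/10&\text{if }i>\beta w,\\ 2k\Lambda\sqrt{w/i}&\text{if }i\le\beta w.\end{cases}\]
The first two terms measure what has been borrowed. The third is an allowance for the modes still to be removed.

\begin{defn}
The set $A$ is \emph{$j$-admissible} if:
\begin{enumerate}[(S1)]
\item $P_j\subseteq A$, $|A\sm P_{j+2}|\le r_{j+1}$, and $\Psi(A)\le\gamma w$;
\item $|\err(A)|\le2s$, when $j$ is late;
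\item $|\xi(R)|\le\beta^2w$, when $j$ is late and $|R|>\beta w$.
\end{enumerate}
It is a \emph{state of round $j$} if also $|R|>r_j$.
\end{defn}

Condition (S1) gives $|R|\le2w$. A set is a state of at most one round, and it is then not a final state.

\begin{lem}\label{l:entry}
If $P_{j+1}\subseteq A$, $|A\sm P_{j+2}|\le r_{j+1}$, and {\rm(S2)} holds, then $A$ is $j$-admissible and $\Psi(A)\le\gamma w/2$. Consequently, a $j$-admissible set that is not a state of round $j$ is a state of round $j-1$ with $\Psi\le\gamma w/2$ in that round, or a final state if $j=0$.
\end{lem}
\begin{proof}
We have $\Psi(A)\le\gamma w/5+4k\Lambda\sqrt\beta\,w\le\gamma w/2$. For late $j$, write
\[\sigma(A)=\sigma(P_{j+1})+\sigma(R,P_j)+\sigma(R,I_j)+\sigma(R).\]
The last two terms are $O_k(w\sz{.4})=O_k(m\ell)$ by (G2). So (S2) and (G4) give $\sigma(R,P_j)=O_k(m\ell)$, and $\xi(R)=o(w)$. For the consequence, apply this to round $j-1$, noting that $\Psi(A)\le\gamma w$ leaves more than half of $I_j$ in $A$.
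\end{proof}

\subsection{Finding a block}

\begin{lem}\label{l:step}
Let $A$ be a state of round $j$, and let $T,T^*\subseteq A\sm P_j$ have at most $3k$ modes each. There are cube blocks $B\subseteq A\sm(P_j\cup T\cup T^*)$ of the following kinds, whose rungs are $T$-mirror pairs.
\begin{itemize}
\item A \emph{special} block lies in $I_j$, and its extra modes have any prescribed $T$-types.
\item A \emph{normal} block exists if $|R|\le\beta w$ or $\|R\|_T\le3\Delta$. Its extra modes form a mirror pair. If $|R|>\beta w$, then $B\cap R$ is a union of mirror pairs.
\end{itemize}
Moreover, for every $A'$ with $A\sm T\subseteq A'\subseteq A$:
\begin{enumerate}[$(a)$]
\item $\Psi(A'\sm B)-\Psi(A')$ is at most $0$ for a normal block and at most $2k\Lambda$ for a special block.
\item For early $j$, $\sigma(B,A'\sm B)\ge1$.
\item For late $j$, $\sigma(B,A\sm B)\ge1$. The change $\err(A\sm B)-\err(A)$ lies in $[-s,0]$ if $\err(A)\ge0$, and in $[0,s]$ otherwise. If $A'$ satisfies {\rm(S3)}, so does $A'\sm B$.
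\item For $Z\in\{A,R\}$, $\|Z\|_B=O_k(\sz{.58})$ and $\|Z\|_{B\cup T^*}\le\|Z\|_{T^*}+O_k(\sz{.58})$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the modes $u\in A\sm(P_j\cup T\cup T^*)$ that $.4$-split $A\sm P_j$. They satisfy
\begin{equation}\label{e:shift}
\sigma(u,A)=\sigma(u,P_j)+O(\sz{.4}),
\end{equation}
and for late $j$ the error is $o(\sqrt m)$. Sort them into classes by $T$-type, by whether they are looped, and by membership in $I_j'$, $I_j''$, and $I_{j+1}$. For late $j$, sort also by level and by the \emph{value} $\sigma(u,A)$. Call a mode \emph{usable} if its class has at least $\sz{.05}$ members. There are $O_k(1)$ classes for early $j$ and $O_k(\sqrt{m\ell})$ for late $j$. So at most $\sz{.56}$ modes of $A\sm P_j$ are not usable.

It suffices to name a usable mode for each position of the block, with repetitions allowed. Lemma~\ref{l:embed} then gives a cube block with representatives from the same classes. Applying its second part to the $T^*$-type classes of $R$ and $A\cap I_j$, and using (G1) for $P_j$, gives $(d)$.

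By (G6) and (S1), $I_j''$ has usable looped modes of every type at level $0$. For late $j$, it has them at every level with $e^{z^2}\le\sqrt{w/r}$. Indeed, at most half of the modes provided by (G6) are missing, and $\sqrt{wr}$ is much larger than $\sz{.56}$.

Each block will contain at least $n_1=\lceil k^{3/4}\rceil$ mirror pairs of usable looped modes from $I_j'$, called \emph{tuning pairs}. They supply the rung at the root and the extra modes of a normal block. Since $|I_j'\sm A|\le\gamma w$, more than half of the types have such modes, so tuning pairs exist.

\medskip\noindent{\bf Claim.} \emph{Let $j$ be late, $n\ge n_1$, and $|y|\le7k^{2/3}\sqrt m$. There are $n$ tuning pairs with total value in $[y,y+s]$.}

Call a type \emph{lost} if, at level $1$ or at level $-2$, its usable looped modes in $I_j'$ take at most $\delta\sqrt m$ values. By (G6), each lost type accounts for $ce^{-4}16^{-|T|}w$ modes that are missing, not usable, or counted in (G7). There are at most $3\gamma w$ such modes. So fewer than half of the types are lost, and some type and its mirror are both not lost.

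The values of tuning pairs therefore include a set $\mathcal S\subseteq[-5\sqrt m,5\sqrt m]$ of more than $\delta\sqrt m$ integers, with minimum $a\le-\sqrt m$ and maximum $b\ge\sqrt m$. Let $g=\gcd(\mathcal S-a)$, so that $g\le s$. We use a standard consequence of Kneser's theorem \cite[Theorem 5.5]{TV}: if a set $X\ni0$ generates a finite abelian group $\mathcal G$, then every element is a sum of $\lceil2|\mathcal G|/|X|\rceil$ members of $X$. It shows that, for some $q=O(1/\delta)$, sums of $q$ members of $\mathcal S$ represent every residue modulo $b-a$ that is congruent to $qa$ modulo $g$. Add $n-q$ terms from $\{a,b\}$. We obtain every integer congruent to $na$ modulo $g$ whose absolute value is at most $(n-6q)\sqrt m$. This proves the claim.

\medskip
We now choose the other modes of the block. Put $\kappa=k^{2/3}$. For late $j$, their total $\xi$ will be at most $6\kappa$ in absolute value.

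\medskip\noindent{\bf Case 1.} \emph{A special block.} Take the extra modes from $I_j''$ at level $0$, and use $k/2$ tuning pairs. Then $\Psi$ grows by at most $k+3\Lambda$.

\medskip\noindent{\bf Case 2.} \emph{A normal block, with $i=|R|\le\beta w$.} Take one usable $v\in R$, $n_1$ tuning pairs, and $k+1-2n_1$ modes of $I_j''$ that form mirror pairs together with $v$.

For late $j$, put $z_0=\lfloor(\frac12\log(w/i))^{1/2}\rfloor$ and choose $v$ with $|\xi(v)|\le C\sqrt k\,z_0$. If $i\ge10r$, such a $v$ exists by (G5). If $i<10r$, then $\log(w/i)\ge0.02\ell/k$, and any usable $v$ will do by (G4). Choose the levels of the modes from $I_j''$ one at a time in $[-z_0,z_0]$. Each choice can reduce the absolute value of the running total of $\xi$ by at least $z_0-1$, or bring it to at most $1$. There are more than $k/2$ choices, so the total ends in $[-1,1]$.

The borrowed modes add at most $(k+1)\Lambda\sqrt{w/i}\le a_i$ to $\Psi$. Since $a_i$ is nonincreasing in $i$, $(a)$ holds for every $A'$.

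\medskip\noindent{\bf Case 3.} \emph{A normal block, with $|R|>\beta w$.} Take $n_1$ tuning pairs and $n_2=k/2+1-n_1$ mirror pairs from $R\cap I_{j+1}$. Usable pairs exist because $\|R\|_T\le3\Delta$. Part $(a)$ holds because $n_1\le\gamma n_2/10$.

For late $j$, group the usable modes of $R\cap I_{j+1}$ with $|\xi|\le\kappa$ into as many disjoint mirror pairs as possible. By (G4), (G5), and $\|R\|_T\le3\Delta$, the number of modes of $R$ left over and their total $|\xi|$ are both at most $we^{-\kappa^2/4}\le\beta^3w$. By (S3), the average of $\xi$ over the pairs therefore lies in $[-4\beta,4\beta]$. If $|\xi(R)|\ge\beta^2w/2$, this average has the sign of $\xi(R)$ and absolute value at least $\beta^2/3$.

Start from $n_2$ copies of the pair with least $\xi$, and replace them one at a time by the pair with greatest $\xi$. The total moves in steps of at most $4\kappa$. So we can stop with a total in $[-5\kappa,5\kappa]$. When $|\xi(R)|\ge\beta^2w/2$, we can also give this total the sign of $\xi(R)$ and absolute value at least $\beta^2/3$. Passing to representatives changes it by $o(1)$. The modes of $T$ contribute only $O_k(\sqrt\ell)$ to $\xi(R)$, so (S3) is preserved for every $A'$.

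\medskip
In Cases 1 and 2, (S3) is unaffected or void. For early $j$, (G4) and \eqref{e:shift} show that each mode of $B\cap I_j$ has surplus at least $0.09\sz{.5}$ to $A$, while the modes of $B\cap R$ have total surplus at least $-5\sqrt k\sz{.5}$. Since $n_1\ge k^{3/4}$, this gives $(b)$.

For late $j$, the graph on $B$ is already determined, because all tuning modes are looped. So $\sigma(B,A\sm B)$ differs from the total value of $B$ by a known amount $O_k(1)$. Also
\begin{equation}\label{e:track}
\err(A\sm B)-\err(A)=\rho|B|-\sigma(B)-\sigma(B,A\sm B).
\end{equation}
By the claim, we can place this difference in the required interval. Then $\sigma(B,A\sm B)\ge\epsilon k/2-O(\log k)-s\ge1$ by Lemma~\ref{l:cube}.
\end{proof}

\subsection{Commuting blocks}

Let $A$ be a state of round $j$, and let $B\subseteq A\sm P_j$ be a cube block with $\sigma_0=\sigma(B,A\sm B)\ge1$. Let $\lambda(A,B)$ be the least number of corrections that can be subtracted from $\nu_B(A)$ to leave a vector of $1$-norm at most $\Delta$ and weight at least $\min(\sigma_0,\ell)$. Omitting $\lceil\min(\sigma_0,\ell)\rceil$ terms of weight one from the sum in Lemma~\ref{l:correct}$(b)$ shows that $\lambda(A,B)=O_k(\|A\|_B)$. Clearly $\lambda(A,B)=0$ if and only if $\|A\|_B\le\Delta$.

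\begin{defn}
Such a block $B$ is \emph{removable} from $A$ if:
\begin{enumerate}[(R1)]
\item $A\sm B$ is $j$-admissible, and $|\err(A\sm B)-\err(A)|\le s$ when $j$ is late;
\item $\max\{\Psi(A),\Psi(A\sm B)\}+2k\Lambda\,\lambda(A,B)\le\gamma w$;
\item $\|R\|_B\le3\Delta$, when $|R|>\beta w$.
\end{enumerate}
\end{defn}

By Lemma~\ref{l:entry}, $A\sm B$ is then a state. Commuting is defined as before.

\begin{lem}\label{l:commute}
A state $A$ of round $j$ has a removable block. Each removable block commutes with another one, and any two are linked by a chain of commuting blocks.
\end{lem}
\begin{proof}
A normal block from Lemma~\ref{l:step} is removable, and one exists for $T=\emptyset$.

Let $B$ be removable. If $\lambda(A,B)=0$, let $B'$ be a normal block for some $T\supseteq B$. One exists for $T=B$ by (R3). Otherwise take $T=B$, and let $B'$ be a special block whose extra modes form the first correction in a shortest list. We claim that $B$ and $B'$ commute. Their components are compatible by Lemmas~\ref{l:half}, \ref{l:cube}, and~\ref{l:correct}.

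For late $j$, (R1) and \eqref{e:track} give $\sigma_0\le\ell$. So all corrections in the list have weight zero, and $\sigma(B,B')=0$. Thus removing $B'$ changes $\err(A)$ and $\err(A\sm B)$ by the same amount. These two numbers differ by at most $s$, so both stay in $[-2s,2s]$.

For every $j$, (R2) and Lemma~\ref{l:step} now show that $A\sm B'$ and $A''=A\sm(B\cup B')$ are $j$-admissible. Both blocks have surplus at least one to $A''$. With all quantities computed in round $j$, conditions (R1)--(R3) hold for $B'$ in $A$ and in $A\sm B$, by Lemma~\ref{l:step}$(d)$. They also hold for $B$ in $A\sm B'$. Indeed, a normal block leaves $\nu_B(A)$ unchanged and does not increase $\Psi$. A special block lowers $\lambda$ by at least one and increases $\Psi$ by at most $2k\Lambda$. Neither changes $\|R\|_B$ when $|R|>\beta w$.

It remains to treat the case in which $A_1=A\sm B$ or $A_1=A\sm B'$ has left round $j$. Let $B_1$ be the other block. If $j=0$, then $B_1$ is removable from the final state $A_1$. Suppose $j>0$. We have $\|A_1\|_{B_1}\le\Delta$. For $B_1=B'$ this follows from Lemma~\ref{l:step}$(d)$. For $B_1=B$ it holds because $B'$ meets $R$, so $B'$ is normal and $\lambda(A,B)=0$. In round $j-1$, Lemma~\ref{l:entry} applies to both $A_1$ and $A''$. This gives (R1), and it gives (R2) because $\lambda=O_k(\Delta)$ is much smaller than $w$. Condition (R3) follows from (G1) applied to $P_j$. The claim is proved.

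Finally, let $B_1$ and $B_2$ be removable. Choose $B_1'$ for $B_1$ as above, and then $B_2'$ for $B_2$ with $T^*=B_1'$. By Lemma~\ref{l:step}$(d)$, both new blocks have $\lambda=0$, and $T=B_1'\cup B_2'$ satisfies $\|R\|_T\le3\Delta$. A normal block $B_3$ for this $T$ commutes with both. So $B_1,B_1',B_3,B_2',B_2$ is a chain.
\end{proof}

\section{Symplectic spectra of almost all graphs}\label{s:proof}

\begin{thm}\label{t:states}
One can assign a component $\cV(A)$ to every state so that
\[\cV(A)=\cV(A\sm B)*\cW(B)\quad\text{for every block $B$ removable from $A$.}\]
For every state $A$, the graph $G[A]$ is strongly arbitrary.
\end{thm}
\begin{proof}
We use induction on $|A|$. Lemma~\ref{l:terminal} covers the terminal states. For any other state, let $B$ and $B'$ commute and put $A''=A\sm(B\cup B')$. By induction,
\[\cV(A\sm B)=\cV(A'')*\cW(B'),\qquad \cV(A\sm B')=\cV(A'')*\cW(B).\]
So $\cV(A'')$, $\cW(B)$, and $\cW(B')$ are pairwise compatible. By Lemma~\ref{l:rules}$(d)$, the joins $\cV(A\sm B)*\cW(B)$ and $\cV(A\sm B')*\cW(B')$ are defined and equal. By Lemmas~\ref{l:finalcommute} and~\ref{l:commute}, all removable blocks therefore give the same component. Call it $\cV(A)$.

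Given an edge, remove blocks that avoid its modes until a terminal state $A_0$ is reached. This is possible by placing those modes in $T^*$ in Lemma~\ref{l:step} when they lie outside $P_j$, and in $T$ in the proof of Lemma~\ref{l:finalcommute}. Then $\cV(A)\supseteq\cV(A_0)\oplus O$. By Lemma~\ref{l:terminal}, the entry at this edge does not vanish identically on $\cV(A)$. Since $\cV(A)$ is irreducible, some regular point is nonzero at every edge. Apply Theorem~\ref{t:nil}.
\end{proof}

\begin{prop}\label{p:initial}
Let $A$ have $n\ge p^{0.9}$ modes and differ from $[n]$ only in modes within distance $p^{0.51}$ of $n$. If $\epsilon n\le\sigma(A)\le n/\epsilon$, then $G[A]$ is strongly arbitrary.
\end{prop}
\begin{proof}
Since $m_*^2=o(n)$, some $\rho\in[\epsilon/2,2/\epsilon]$ gives $\err(A)=0$. Properties (G1)--(G9) do not involve $\rho$, so we may use this value. Let $j$ be least with $|A\sm P_{j+2}|\le r_{j+1}$. Then $|A\sm P_{j+1}|>r_j$. As $r_j$ is much larger than $p^{0.51}$, we have $P_{j+1}\subseteq A$. So $A$ is a state by Lemma~\ref{l:entry}.
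\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
In $(b)$, statement $(i)$ implies $(ii)$, and $(ii)$ implies $(iii)$ by Proposition~\ref{p:count}. The number of edges is binomial with $p(2p-1)$ trials. Hence $\sigma([p])/p$ converges in distribution to a normal variable with mean $\frac12$ and variance $\frac12$, and the probability of $(iii)$ tends to $\Phi(1/\sqrt2)$. By Proposition~\ref{p:initial} with $A=[p]$ and Lemmas~\ref{l:plant} and~\ref{l:typical}, the probability that $\epsilon\le\sigma([p])/p\le1/\epsilon$ while $(i)$ fails tends to zero. Letting $\epsilon\to0$ proves $(b)$ and the corollary.

For $(a)$, use the doubly planted graph. The subgraph on its first $p-m_*$ modes has the same distribution as in the planted graph. So, with probability $1-o(1)$, Proposition~\ref{p:initial} applies to all sets within those modes. The same holds in the reverse order.

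Fix $n$ with $p^{0.9}\le n\le p-p^{0.9}$, and let $b=\lfloor p^{0.51}\rfloor$. Start with $A=[n]$, and allow the $b$ exchanges of $n+1-i$ with $n+i$, for $1\le i\le b$. Let $X$ be the set of the $2b$ modes involved, and put
\[y=\left(\frac{\sigma(A)-\sigma(A\cap X)}{\sqrt n},\ \frac{\sigma([p]\sm A)-\sigma(X\sm A)}{\sqrt{p-n}}\right).\]
The exchanges add independent vectors to $y$, each with independent and asymptotically normal coordinates. By Hoeffding's inequality, the following hold for all $n$ with probability $1-o(1)$. Initially $y=O(\sqrt p\,\ell)$. Every subset of $X$ has surplus $O(b^{3/2})=o(p^{0.9})$. Each of the four squares $\pm[1,2]\times\pm[1,2]$ contains at least $cb$ of the added vectors.

Since $\sqrt p\,\ell=o(b)$, we can choose exchanges greedily to bring $y$ within $2$ of $(2\sqrt n,2\sqrt{p-n})$ in each coordinate. Then $\sigma(A)\sim2n$ and $\sigma([p]\sm A)\sim2(p-n)$, so both sets induce strongly arbitrary graphs.

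A multi-set as in $(a)$ splits into two parts with no common value, each of size at least $p^{0.9}$. Realize them with the SSSP on $A$ and its complement, and apply (F3) and (F2). Lemma~\ref{l:plant} transfers the conclusion to the uniformly random graph.
\end{proof}

\section{Concluding remarks}

For large $p$, Theorem~\ref{t:main} solves the ISEP-$G$ for more than $76\%$ of all labeled graphs. For almost all of the others, only spectra with a multiplicity above $p-p^{0.9}$ remain. Three questions are left open.
\begin{itemize}
\item For almost all graphs, is the inequality of Proposition~\ref{p:count} sufficient for each individual spectrum?
\item Is almost every graph with exactly $p(p-1)+n$ edges strongly arbitrary for some constant $n$? Our argument needs a surplus of $\epsilon p$.
\item Does the limit in Corollary~\ref{c:main} change if the SSSP is not required? The triangular paths of \cite{GHSW} show that the edge bound then fails for individual graphs.
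\end{itemize}

\appendix
\section{Appendix}\label{appendix}

\noindent{\bf Proof of Lemma~\ref{l:plant}.}
Divide the modes into one group for each planted position, each of size at least $\sqrt p$. Plant the structure on a uniformly random choice $\phi$ of one mode from each group. Up to a permutation of the modes, this is the planted or doubly planted graph. Its likelihood ratio with respect to the uniform distribution is the average $L$ of the ratios $L_\phi$.

Write the probability of an edge $e$ as $\frac12+b_e$. Let $\chi_i$ be the product of $1+4b_e^2$ over the edges whose later planted position is $i$. The forced edges contribute at most $2\cdot16^{0.02\ell}$ and the others at most $e^{0.04\ell}$, so $\chi_i\le p^{0.1}$. Under the uniform distribution, $\mathbb E\,L_\phi L_\psi\le\prod_{\phi(i)=\psi(i)}\chi_i$. Therefore
\[\mathbb E\,L^2\le(1+p^{-0.4})^{2m_*}=1+o(1),\]
and the total variation distance tends to zero. \qed

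\bigskip
\noindent{\bf Proof of Lemma~\ref{l:typical}.}
There are at most $p^{t+2}$ choices of $j$ and $T$. A non-hub mode has forced edges to at most $\ell$ modes.

(G1) The types of different modes are independent. The biases change each expected count by $O_k(\sqrt{m\ell})$. Hoeffding's inequality makes a deviation by a large enough multiple of $\sqrt{m\ell}$ less likely than $p^{-2t}$.

(G2) The biases and forced edges change the expected counts by $O_k(\sz{.1})$. Suppose $n$ modes deviate in the same direction for the same type. The sum of their counts is a sum of independent bounded variables, one for each of at most $n|Z|$ pairs of modes. So this event has probability at most $\exp(-c_kn\sz{2a-.6})$, where $c_k>0$ depends only on $k$. There are at most $p^{n+3kw+1}$ choices of the modes and of $Z$. The union bound succeeds when $n$ is a large multiple of $\sz{1.2-2a}$. For $Z\subseteq K$ there are only $p^n2^{m_0}$ choices, and a bounded $n$ suffices.

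(G3) In the same way, $n$ exceptions for one type have probability at most $e^{-cn|Z|}$. This beats $p^{n+|Z|}$ when $n$ and $|Z|$ are large multiples of $\ell$.

(G4) A deviation of $\sigma(u,P_j)$ from its mean by $z\sqrt m$ has probability at most $2e^{-z^2/2}$. For $u\notin P_j$, the mean lies in $[0,0.2\sz{.5}]$. It is at least $0.19\sz{.5}$ wherever the bound $0.1\sz{.5}$ is claimed. Take $z=3.8\sqrt\ell$ for the first assertion, and $z=3\sqrt{\ell/k}$ for the $O(p^{1/k})$ early assertions. The last assertion is Hoeffding's inequality for $O(m^2)$ unbiased edges.

(G5), (G6) These are Chernoff bounds for counts of independent modes. In (G5), each mode qualifies with probability at most $2e^{-z^2/2}$. In (G6), the type, loop, and level of a mode are independent. By the local limit theorem for the binomial distribution, level $z$ has probability at least $ce^{-z^2}$ in the stated range. All means in (G6) are much larger than $t\ell$.

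(G7) Fix $T$, $A$, and the assignment, and condition on all edges except those between $I_j$ and $P_j$. The numbers $\sigma(u,A)$, for $u\in I_j$, are then independent, and each takes any given value with probability at most $1/\sqrt m$. So the failure probability is at most $2^w\delta^{\gamma w}$. There are at most $2^{3w}$ choices of $A$, and $e^{O_k(\sqrt m\,\ell)}=e^{o(w)}$ choices of $T$ and of an assignment of possible values. The union bound succeeds if $\delta^\gamma<2^{-5}$.

(G8) Fix a subset of $Q_i$. The vertices of $\wh K\sm\wh Q_i$ have too few neighbors in it independently, each with probability at most $e^{-c'\ell}$, where $c'>0$ depends on $k$ and $M$. There are at most $2^\ell$ subsets, and $(2m_0)^n$ choices of $n$ vertices. So the number of poor modes is bounded. Two given disjoint sets of size $\lceil\sqrt\ell\rceil$ have no fully joined pair between them with probability at most $(15/16)^\ell$, and there are $e^{o(\ell)}$ such choices in $K$.

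(G9) Suppose $n$ of the sets $Q_i$ disjoint from $T$ fail, with witnesses $v_i$. Discard the witnesses from these sets. The failures, with $\eta/2$ in place of $\eta$, then depend on disjoint sets of edges, and each has probability at most $e^{-c_k\ell}$. There are at most $p^{t+1}m_0^{2n}$ choices. So the union bound succeeds for some $n=O_k(1)$. \qed

\end{document}
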